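\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\title{Higgs Decay into Gluons up to ${\cal O}(\alpha_s^4G_Fm_t^2)$
and ${\cal O}(\alpha_s^4G_FM_{W,Z}^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two electroweak contributions to the effective coupling of the Higgs boson to
gluons are extended from three to four loops. One is proportional to
$G_Fm_t^2$. The other arises from $W$ and $Z$ bosons attached to light quarks
and is treated for $M_H\ll M_{W,Z}\ll m_t$. Both are obtained analytically from
a low-energy theorem and the four-loop $\beta$ function of the Standard Model.
The light-quark part requires the three-loop decoupling constant of $\alpha_s$
for a massive vector boson, which is shown to be fixed by the same $\beta$
function. The new term of order $\alpha_s^4G_Fm_t^2$ raises the top-induced
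correction to $\Gamma(H\to gg)$ from $0.62\,\%$ to $0.79\,\%$ of the Born rate.
The light-quark coefficient $C_{2w}$, so far a free parameter in predictions for
gluon fusion, is found to be $7.4$ at $\mu=125$~GeV, of which $6.6$ is due to
the $HWW$ and $HZZ$ couplings.
\end{abstract}

\section{Introduction}

The coupling of the Higgs boson to gluons controls its main production
mechanism at the LHC and a sizeable part of its hadronic width. For a heavy top
quark it is described by one coefficient function, $C_1$. The QCD corrections to
$\Gamma(H\to gg)$ are large at next-to-leading~\cite{NLO} and
next-to-next-to-leading order (NNLO)~\cite{CKShgg}, and two further orders are
known~\cite{N4LO}.

Much less is known about QCD corrections to the electroweak terms. The two-loop
contribution proportional to $G_Fm_t^2$ was found in~\cite{DG}.
Steinhauser~\cite{Ste} computed the three-loop term, of order
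$\alpha_s^3G_Fm_t^2$ in the rate, and found it to be as large as the two-loop
one. This leaves open whether the series settles down.

At two loops the complete electroweak correction amounts to about $5\,\%$ and is
dominated by light quarks~\cite{ABDV,EWfull}. Anastasiou, Boughezal and
Petriello~\cite{ABP} wrote the light-quark part of $C_1$, for heavy $W$ and $Z$
bosons, in the form
$\lambda_{EW}[1+C_{1w}\alpha_s/\pi+C_{2w}(\alpha_s/\pi)^2]$. They obtained
$C_{1w}=7/6$ and left $C_{2w}$ undetermined. The dependence on $M_H/M_{W,Z}$ has
since been computed at three loops~\cite{BMT,Bec}, but the effective coupling
is still the basis of the recommended cross section~\cite{WG}. To our knowledge
neither contribution has been evaluated at four loops. This is done in the
present paper.

The starting point is an idea of Chetyrkin, Kniehl and
Steinhauser~\cite{CKSdec}, who applied it to pure QCD. A low-energy theorem
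(LET) expresses $C_1$ through the logarithmic terms in the decoupling relation
for $\alpha_s$. At four loops these follow from the renormalization group (RG)
and the three-loop decoupling relation. The necessary four-loop $\beta$ function
of the Standard Model is available~\cite{BPZ,Dav,BKV}, and for the $G_Fm_t^2$
terms the three-loop relation is given in~\cite{Ste}.

For the light-quark terms the three-loop relation has to be derived. We show
that it is determined by those terms of the four-loop $\beta$ function which
contain a fermion loop in the weak boson line. The argument is a variant of the
connection between fermion-loop insertions, anomalous dimensions and massive
gauge bosons which is familiar from the large-$n_f$ expansion~\cite{largenf}. It
also identifies the part of $C_1$ induced by the $HWW$ and $HZZ$ couplings with
the coefficient of the gluon condensate in the vector current correlator. That
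coefficient is known from direct calculations~\cite{CGS,OPE3}, which provides an
independent test.

Section~\ref{secfra} defines the two contributions and Section~\ref{secren}
collects the RG functions. The decoupling of the top quark is treated in
Section~\ref{sectop} and that of the weak bosons in Section~\ref{secvec}. The
effective coupling and the decay rate are given in Section~\ref{sechad},
followed by the conclusions in Section~\ref{seccon}.

\section{Theoretical framework}
\label{secfra}

We use the $\overline{\rm MS}$ scheme and treat five quarks as massless. Let
$a=\alpha_s(\mu)/\pi$ refer to the full theory and $a'=\alpha_s^{(5)}(\mu)/\pi$
to five-flavour QCD, from which the top quark and the $W$ and $Z$ bosons have
been removed. We write $\zeta_n=\zeta(n)$ and, for $V=W,Z$,
\begin{equation}
x_t=\frac{G_Fm_t^2}{8\pi^2\sqrt2}\,,\qquad
x_V=\frac{G_FM_V^2}{8\pi^2\sqrt2}\,,\qquad
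L=\ln\frac{\mu^2}{m_t^2}\,,\qquad
\ell_V=\ln\frac{\mu^2}{M_V^2}\,.
\end{equation}
Here $m_t=m_t(\mu)$ is the running mass without tadpole contributions, as
in~\cite{Ste,CKShbb}. For massless quarks the only CP-even scalar operator of
dimension four with physical matrix elements is
${\cal O}_1'=(G^{\prime a}_{\mu\nu})^2$. With square brackets denoting its
renormalized form,
\begin{equation}
{\cal L}_{\rm eff}=-2^{1/4}G_F^{1/2}H\,(1+\bar\delta_u)\,C_1\,[{\cal O}_1']\,.
\end{equation}
The factor $1+\bar\delta_u$ accounts for the renormalization of the Higgs field
and its vacuum expectation value $v$. It was computed in~\cite{KS} and is given
in Eq.~(38) of~\cite{CKShbb}:
\begin{align}
\bar\delta_u=x_t\bigg\{&\frac72+a\left(\frac{19}{3}-2\zeta_2+7L\right)
+a^2\bigg[\frac{13307}{864}-\frac{2377}{108}\zeta_2-\frac{178}{9}\zeta_3+K
\nonumber\\
&+\left(\frac{267}{8}-\frac{15}{2}\zeta_2\right)L+\frac{105}{8}L^2\bigg]\bigg\}\,,
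\label{eqdu}\\
K=\frac{143}{12}&\zeta_4-\frac16B_4-\frac1{12}D_3+\frac{1323}{16}S_2
\approx34.978\,384\,.
\end{align}
The tadpole constants $B_4\approx-1.762\,800$, $D_3\approx-3.027\,009$ and
$S_2\approx0.260\,434$ are defined in~\cite{Ste}.

The \emph{top-induced} contribution consists of all terms linear in $x_t$. It is
generated by the Yukawa couplings of the Higgs and Goldstone bosons to the top
quark. Scalar masses, scalar self-couplings and electroweak gauge couplings are
set to zero.

The \emph{light-quark} contribution consists of the diagrams with one $W$ or $Z$
line, both ends of which are attached to massless quarks. As in~\cite{ABP}, the
$W$ boson couples to two generations and the $Z$ boson to five flavours. The
Higgs boson couples to the weak boson or, starting at four loops, to an
additional top quark loop. We keep the leading power for $M_H\ll M_V\ll m_t$. If
the $Z$ boson connects two different quark loops, its axial couplings cancel
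within each of the first two generations. The remaining axial coupling of the
bottom quark must be combined with that of the top quark, and is not counted as
part of this contribution.

For a neutral boson with interaction
$g_VV_\mu\sum_q\bar q\gamma^\mu(v_q-\tilde v_q\gamma_5)q$ we define
\begin{equation}
e=\frac{g_V^2}{4\pi^2}\,,\qquad S=\sum_q(v_q^2+\tilde v_q^2)\,,\qquad
\eta=\frac1S\Big(\sum_qv_q\Big)^2\,,\qquad
\kappa=\frac{eS}{8}\,,\qquad\lambda=6\kappa\,.
\end{equation}
Since chirality is conserved, diagrams with both weak vertices on one loop depend
on the couplings only through $S$. They can be computed with pure vector
couplings, and $W^\pm$ counts as two neutral bosons. The singlet diagrams, with
the vertices on different loops, are proportional to $\eta S$. With
$s^2=1-M_W^2/M_Z^2$ and $\sigma=\frac54-\frac73s^2+\frac{22}{9}s^4$ one has
\begin{equation}
\lambda_W=12x_W\,,\qquad\lambda_Z=6\sigma x_Z\,,\qquad\eta_W=0\,,\qquad
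\eta_Z=\frac2\sigma\left(\frac14+\frac{s^2}{3}\right)^2 .
\end{equation}
The sum $\lambda_W+\lambda_Z$ is the quantity $\lambda_{EW}$ of~\cite{ABP}.

A constant Higgs field multiplies $m_t$ and $M_V$ by $1+H/v$ and leaves the
dimensionless couplings unchanged. The LET~\cite{LET}, in the all-order form
of~\cite{CKSdec}, thus reads
\begin{equation}
C_1=-\frac{a'}{2}\Big(\partial_L+\sum_V\partial_{\ell_V}\Big)\frac1{a'}\,.
\label{eqlet}
\end{equation}
The derivatives are taken at fixed $a$, $x_t$ and $\lambda_V$. For the $x_t$
terms, Eq.~(\ref{eqlet}) was confirmed by a direct three-loop calculation
in~\cite{Ste}.

\section{Renormalization group functions up to four loops}
\label{secren}

It is convenient to work with inverse couplings. We define
\begin{equation}
B=\frac{d(1/a)}{d\ln\mu^2}\,,\qquad\gamma_m=\frac{d\ln m_t}{d\ln\mu^2}\,.
\end{equation}
In QCD with $n$ flavours, $B$ equals
$B^{(n)}(a)=\beta_0+\beta_1a+\beta_2a^2+\dots$, where
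\begin{equation}
\beta_0=\frac{11}{4}-\frac n6\,,\qquad\beta_1=\frac{51}{8}-\frac{19n}{24}\,,
\qquad\beta_2^{(5)}=\frac{9769}{3456}\,,\qquad\beta_2^{(6)}=-\frac{65}{128}\,.
\end{equation}

For the Standard Model with $n_g$ generations we use the notation of~\cite{BKV}:
$a_1=g'^2/(16\pi^2)$, $a_2=g^2/(16\pi^2)$, $a_3=a/4$ and
$y_u=y_t^2/(16\pi^2)=2x_t+{\cal O}(x_t^2)$. Then $B=\sum_j\beta_3^{(j)}/a$, where
$j$ counts loops. We need the following terms, from~\cite{MSS} for $j\le3$ and
from Eq.~(30) of~\cite{BKV} for $j=4$:
\begin{align}
\beta_3^{(2)}\supset{}&a_3\left(2y_u-\frac32n_ga_2-\frac{11}{18}n_ga_1\right),
\nonumber\\
\beta_3^{(3)}\supset{}&a_3^2\,(40y_u-7n_ga_2)+\frac{11}{6}n_g^2a_3a_2^2\,,
\nonumber\\
\beta_3^{(4)}\supset{}&a_3^3y_u\left(\frac{9959}{9}-272\zeta_3
-\frac{3250}{27}n_g\right)
\nonumber\\
&-a_3^3a_2n_g\left[\frac{713}{36}+\frac{265}{3}\zeta_3
-n_g\left(\frac{3341}{54}-\frac{604}{9}\zeta_3\right)\right]
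\nonumber\\
&-a_3^3a_1n_g\left[\frac{7843}{972}+\frac{2915}{81}\zeta_3
-n_g\left(\frac{32791}{1458}-\frac{5204}{243}\zeta_3\right)\right]
\nonumber\\
&+a_3^2n_g^2\left[a_2^2\left(\frac{937}{27}-\frac{100}{9}\zeta_3\right)
+a_1^2\left(\frac{46783}{2187}-\frac{5500}{729}\zeta_3\right)\right].
\label{eqbeta}
\end{align}
The $\gamma_5$ ambiguity discussed in~\cite{BPZ,Dav} concerns terms quadratic in
$y_u$ and does not affect Eq.~(\ref{eqbeta}).

For the top-induced contribution we set $n_g=3$ and obtain
\begin{align}
B&=B^{(6)}(a)+x_t\left[1+5a+\left(\frac{6709}{288}-\frac{17}{2}\zeta_3\right)a^2
\right],
\label{eqBt}\\
\gamma_m&=-a-\frac{27}{8}a^2+x_t\left[\frac32+4a
+\left(\frac{861}{32}-\frac{51}{4}\zeta_3\right)a^2\right].
\label{eqgm}
\end{align}
Equation~(\ref{eqgm}) follows from the simple poles of $Z_{m_t}$ in~\cite{Ste}
and agrees with~\cite{CZ12}. To first order in $x_t$ one has
$dx_t/d\ln\mu^2=2\gamma_mx_t$.

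For the light-quark contribution, Eq.~(\ref{eqbeta}) must be decomposed into
coupling structures. Each vector boson adds to $B$ the amount
\begin{equation}
\delta B=-\kappa\left[r(a)+\frac{eS_f}{3}\,(p_0+p_1a)+eS\,q\,a+\dots\right].
\label{eqdB}
\end{equation}
Here $S_f$ is defined like $S$, but with a sum over all fermions and colours. The
dots stand for terms of order $e$ with only one fermion loop, and for higher
orders.

The terms with two fermion loops have this form for the following reason. If the
second loop carries no gluon, it is an insertion in the $V$ propagator and has
weight $S_f$. Otherwise it is a quark loop and has weight $S$. A loop with a
single $V$ vertex does not contribute at this order. With two gluons, its vector
part vanishes by Furry's theorem and its axial part cancels within a generation.
With one or three gluons, one of the colour traces vanishes. All four weak
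vertices lie on the fermion loops, so the same numbers $p_0$, $p_1$ and $q$ apply
to $SU(2)$ and $U(1)$.

The group $SU(2)$ supplies three bosons with $e=4a_2$, $S=n_g/4$, $S_f=n_g$ and
$\eta=0$. The hypercharge boson has $e=4a_1$, $S=11n_g/36$, $S_f=5n_g/3$ and
$\eta=4n_g/11$. With $n=2n_g$, the terms of Eq.~(\ref{eqbeta}) linear in $a_2$ and
$a_1$ give $r(a)=1+\frac76a+r_2^{(n)}a^2$, where
\begin{equation}
r_2^{(n)}=\frac{713}{864}+\frac{265}{72}\zeta_3
+n\left(-\frac{3341}{2592}+\frac{151}{108}\zeta_3\right)
+\frac{5}{72}(11-24\zeta_3)\,\eta\,.
\label{eqr2}
\end{equation}
The three-loop term in $a_2^2$ gives $p_0=-11/12$. The last line of
Eq.~(\ref{eqbeta}) gives the two equations
\begin{equation}
-8p_1-6q=\frac{937}{27}-\frac{100}{9}\zeta_3\,,\qquad
-\frac{440}{81}p_1-\frac{242}{81}q=\frac{46783}{2187}-\frac{5500}{729}\zeta_3\,,
\end{equation}
with the solution
\begin{equation}
p_1=-\frac{613}{216}+\frac{25}{18}\zeta_3\,,\qquad q=-2\,.
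\label{eqp1}
\end{equation}

Finally, a weak boson inside a light-quark loop contributes to the running of
$m_t$. For quarks in several colour representations $i$, the three-loop term of
$\gamma_m$ contains
$a^3C_F\sum_in_iT_iC_{F,i}\,(45-48\zeta_3)/64$~\cite{CZ17}. The factor $C_{F,i}$
marks the gluon inside the loop. Replacing it by $V$ amounts to
$a\sum_in_iT_iC_{F,i}\to eS/2$, so that
\begin{equation}
\delta\gamma_m=\kappa\,a^2\left(\frac{15}{4}-4\zeta_3\right).
\label{eqdgm}
\end{equation}

\section{Decoupling relations for the top quark}
\label{sectop}

In this section the weak gauge couplings are switched off. We write
\begin{equation}
\frac1{a'}=\frac1a+F\,,\qquad F=\sum_{i\ge0}a^i\,[f_i(L)+x_th_i(L)]\,.
\end{equation}
Inverting the relation $a'=\zeta_g^2a$ of~\cite{Ste} for $C_F=4/3$, $C_A=3$ and
$T=1/2$ yields
\begin{align}
f_0&=\frac L6\,,&f_1&=-\frac{11}{72}+\frac{11}{24}L\,,
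\nonumber\\
h_0&=\frac13-\frac L2\,,&h_1&=k-\frac58L-\frac12L^2\,,\qquad
k=\frac{109}{48}-\frac{67}{48}\zeta_2+\frac{307}{384}\zeta_3\,.
\label{eqfh}
\end{align}
The four-loop term is $h_2$. By Eq.~(\ref{eqlet}) only its derivative is needed.

Below the top threshold the scalars interact with gluons and light quarks only
through operators of dimension five or more. All remaining particles are
massless, so these operators cannot renormalize $a'$. Hence $a'$ runs with
$B^{(5)}$. Differentiating $1/a'=1/a+F$ with respect to $\ln\mu^2$ gives
\begin{equation}
(1-2\gamma_m)\,\partial_LF=B^{(5)}(a')-B+a^2B\,\partial_aF
-2\gamma_mx_t\,\partial_{x_t}F\,.
\label{eqrg}
\end{equation}
We insert Eqs.~(\ref{eqBt}) and~(\ref{eqgm}) and
$a'=a-a^2(f_0+x_th_0)+{\cal O}(a^3)$, and denote $\partial_L$ by a dot. The orders
$x_t$ and $ax_t$ give
\begin{equation}
\dot h_0=-1+3\dot f_0\,,\qquad
\dot h_1=-5+2h_0-2\dot h_0+3\dot f_1+8\dot f_0\,.
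\end{equation}
Both relations are satisfied by Eq.~(\ref{eqfh}), which confirms that the
conventions of the inputs match. At order $a^2$ we recover the QCD result
\begin{equation}
\dot f_2=\frac{2881}{864}-\frac{29}{12}f_0+\frac74f_1-2\dot f_1
-\frac{27}{4}\dot f_0=\frac{443}{432}+\frac{115}{288}L\,.
\end{equation}
At order $a^2x_t$, Eq.~(\ref{eqrg}) reads
\begin{align}
&\dot h_2+2\dot h_1+\frac{27}{4}\dot h_0-3\dot f_2-8\dot f_1
-\left(\frac{861}{16}-\frac{51}{2}\zeta_3\right)\dot f_0
\nonumber\\
&\qquad=-\frac{29}{12}h_0-\left(\frac{6709}{288}-\frac{17}{2}\zeta_3\right)
+\left(\frac74h_1+f_1\right)+\left(2h_1+\frac{27}{4}h_0\right),
\end{align}
where the four terms on the right correspond to those of Eq.~(\ref{eqrg}).
Everything except $\dot h_2$ is known, and we find
\begin{align}
\dot h_2&=-\frac53+\frac{17}{4}\zeta_3+\frac{15}{4}k-\frac{41}{48}L-\frac{15}{8}L^2
\nonumber\\
&=\frac{1315}{192}-\frac{335}{64}\zeta_2+\frac{3711}{512}\zeta_3
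-\frac{41}{48}L-\frac{15}{8}L^2\,.
\label{eqh2}
\end{align}

\section{Decoupling relations for the weak bosons}
\label{secvec}

Consider QCD with $n$ massless quarks and an Abelian vector boson of mass $M$ with
vector couplings. Let $\tilde a$ be its strong coupling and
$\ell=\ln(\mu^2/M^2)$. Removing the boson gives
\begin{equation}
\frac1{a'}=\frac1{\tilde a}+\kappa\,D(\tilde a,\ell)\,,\qquad
D(\tilde a,0)=d_0+d_1\tilde a+\dots\,,
\label{eqD}
\end{equation}
where $d_0$ is a two-loop and $d_1$ a three-loop constant. We differentiate with
respect to $\ln\mu^2$ and use $a'=\tilde a-\kappa\tilde a^2D$. To first order in
$\kappa$ this gives
\begin{equation}
\partial_\ell D=r(\tilde a)+\tilde a^2\left(B^{(n)}\partial_{\tilde a}D
-D\,\partial_{\tilde a}B^{(n)}\right).
\end{equation}
The iterative solution is
\begin{align}
\partial_\ell D&=1+\frac76\tilde a
+\left[c_2+\left(\frac76\beta_0-\beta_1\right)\ell\right]\tilde a^2\,,
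\label{eqdD}\\
c_2&=r_2^{(n)}+\beta_0d_1-\beta_1d_0\,.
\label{eqc2def}
\end{align}

To determine $d_0$ and $d_1$ we add massless leptons to this model. Let $z$ be
$e/3$ times the sum of their squared charges. The terms linear in $z$ come from
one lepton loop in the $V$ propagator,
\begin{equation}
\Pi(Q^2)=z\left(\ln\frac{\mu^2}{Q^2}+\frac53\right),
\end{equation}
and change $D$ in Eq.~(\ref{eqD}) into $D+zE$. We compute $\partial_\ell E$ in two
ways.

The first way is the RG equation. By the Ward identity $M^2/e$ is not
renormalized. The lepton loop therefore gives $d\kappa/d\ln\mu^2=z\kappa$ and
$d\ell/d\ln\mu^2=1-z$. Using Eq.~(\ref{eqdB}), the terms of order $\kappa z$ yield
\begin{equation}
p_0+p_1\tilde a=D-\partial_\ell D+\partial_\ell E+{\cal O}(\tilde a^2)\,.
\label{eqErg}
\end{equation}

The second way uses the diagrams. By the LET, $\kappa\,\partial_\ell(D+zE)$ is, up
to normalization, the coefficient of $a'[{\cal O}_1']$ induced by one insertion of
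the mass term $M^2V_\mu V^\mu$. It is obtained by Taylor expansion in the external
momenta. We perform the integration over the Euclidean momentum $Q$ of the $V$
line last. The rest of each diagram is then a term in the operator product
expansion of two conserved quark currents. The longitudinal part of the $V$
propagator drops out, and the angular average removes operators with spin. At
dimension four there remains the finite expression
\begin{equation}
\frac{a'}{12\,Q^4}\;c\Big(a',\ln\frac{\mu^2}{Q^2}\Big)\,[{\cal O}_1']\,,
\qquad c=1+{\cal O}(a')\,,
\end{equation}
in the transverse correlator. The Lorentz trace and the integration measure each
supply a factor $Q^2$. Fixing the normalization at lowest order, we obtain
\begin{equation}
\partial_\ell(D+zE)=\int_0^\infty dQ^2\,
\frac{M^2\;c\big(\tilde a,\ln(\mu^2/Q^2)\big)}
{\left[Q^2\big(1+\Pi(Q^2)\big)+M^2\right]^2}\,,
\label{eqint}
\end{equation}
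where the integrand is to be expanded to first order in $z$. At each order the
integral converges at both ends with a full power of $Q^2$ to spare. This
justifies removing the dimensional regulator under the integral.

The product $a'c\,[{\cal O}_1']$ is independent of $\mu$, and so is
$a'B^{(n)}[{\cal O}_1']$. It follows that $c$ contains no logarithm at order
$\tilde a$ and a single logarithm at order $\tilde a^2$. With $t=Q^2/M^2$ we thus
need only
\begin{equation}
\int_0^\infty\!\frac{dt}{(1+t)^2}=\int_0^\infty\!\frac{2t\,dt}{(1+t)^3}
=\int_0^\infty\!\frac{2t\ln t\,dt}{(1+t)^3}=1\,,\qquad
\int_0^\infty\!\frac{\ln t\,dt}{(1+t)^2}=0\,.
\end{equation}
Equation~(\ref{eqint}) becomes
\begin{equation}
\partial_\ell D=c(\tilde a,\ell)+{\cal O}(\tilde a^3)\,,\qquad
\partial_\ell E=-\left(\ell+\frac23\right)\partial_\ell D+{\cal O}(\tilde a^2)\,.
\label{eqDc}
\end{equation}

When the second relation is inserted into Eq.~(\ref{eqErg}), the logarithms
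cancel and
$d_0+d_1\tilde a=p_0+p_1\tilde a+\frac53\left(1+\frac76\tilde a\right)$ remains.
With Eq.~(\ref{eqp1}) this means
\begin{equation}
d_0=\frac34\,,\qquad d_1=-\frac{193}{216}+\frac{25}{18}\zeta_3\,.
\label{eqd}
\end{equation}
Equations~(\ref{eqr2}) and~(\ref{eqc2def}) now give
\begin{equation}
c_2=-\frac{1847}{288}+\frac{15}{2}\zeta_3
+n\left(-\frac{59}{108}+\frac76\zeta_3\right)+\frac5{72}(11-24\zeta_3)\,\eta\,.
\label{eqc2}
\end{equation}

This derivation can be tested in two ways. First, the number $q$ in
Eq.~(\ref{eqp1}) can be predicted. The two-loop quark insertion in the $V$ line
is $\Pi=eS\tilde a\,[\ln(\mu^2/Q^2)+\frac{55}{12}-4\zeta_3]$. By the above argument
it contributes $d_0-\frac{55}{12}+4\zeta_3$ to $q$. The other diagrams are of
light-by-light type and follow from the $d_F^{abcd}d_F^{abcd}$ term of the QCD
$\beta$ function~\cite{RVL}. They contribute $(11-24\zeta_3)/6$. The sum is $-2$,
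as required.

Second, Eq.~(\ref{eqDc}) states that Eq.~(\ref{eqdD}) must reproduce the
coefficient of the gluon condensate. The term $7/6$ is the result of~\cite{CGS}.
The three-loop coefficient~\cite{OPE3} is used in~\cite{BT}, and the singlet part
quoted there agrees with Eq.~(\ref{eqc2}). The non-singlet part can be compared
numerically through Table~1 of~\cite{BT}. For $n=3$ and flow time $20/(8Q^2)$, the
third-order entry of that table is $6.37101$ minus $0.08$ times the $a^2$
coefficient of
\begin{equation}
\left(1+10.2604\,a+93.2472\,a^2\right)
\frac{1+\frac76a+\left(c_2-\frac{11}{16}\right)a^2}
{1+\frac{21}{8}a+15.5332\,a^2}\,.
\end{equation}
The numerator is $c+\frac12\partial_\ell c$, as appropriate for the Adler
function. The other two series are the small-flow-time coefficients
of~\cite{HLN}. Our value $c_2=5.17054$ leads to $0.68604$, and the table has
$0.686040$.

It remains to include the diagrams in which the Higgs boson couples to a top
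quark loop while $V$ is exchanged in a light-quark loop. For $m_t\gg M$ the top
quark is removed first:
\begin{equation}
\frac1{\tilde a}=\frac1a+\sum_ia^if_i(L)+\kappa\,a^2j(L)\,.
\end{equation}
Two quark loops and a $V$ line require four loops, so there is no term in
$\kappa$ of lower order. Equation~(\ref{eqrg}) applies with $\delta B=-\kappa r$
added in both theories and with Eq.~(\ref{eqdgm}). At order $\kappa a^2$ it gives
\begin{equation}
\partial_Lj=r_2^{(6)}-r_2^{(5)}+\frac76f_0-f_1
+2\left(\frac{15}{4}-4\zeta_3\right)\dot f_0
=\frac{295}{2592}+\frac{7}{108}\zeta_3-\frac{19}{72}L\,.
\end{equation}
From Eq.~(\ref{eqD}) we have $\tilde a=a'+\kappa a'^2D$ and
\begin{equation}
6\,\partial_L\frac1{a'}=\left(1-\kappa\tilde a^2\partial_{\tilde a}D\right)
\left(1+\frac{11}{4}\tilde a+\dots+6\kappa\tilde a^2\partial_Lj\right).
\end{equation}
The part linear in $\kappa$ is therefore
\begin{equation}
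\kappa a'^2\left[6\,\partial_Lj+\frac{11}{4}(d_0+\ell)-d_1-\frac76\ell\right]
=\lambda a'^2\left[\frac{131}{216}-\frac{\zeta_3}{6}
+\frac{19}{72}\ln\frac{m_t^2}{M^2}\right].
\label{eqtV}
\end{equation}
The scale $\mu$ cancels, as it must in the lowest order of this set of diagrams.

\section{Hadronic Higgs decay}
\label{sechad}

We insert the results of Section~\ref{sectop} into Eq.~(\ref{eqlet}) and
eliminate $a$ by means of $a=a'+a'^2(f_0+x_th_0)+\dots$. The top-induced part of
the coefficient function is
\begin{align}
C_1\big|_{x_t}=-\frac{a'}{12}\,x_t\bigg\{&-3-\left(\frac{15}{4}+6L\right)a'
\nonumber\\
&+\left[\frac{4033}{96}-\frac{1005}{32}\zeta_2+\frac{11133}{256}\zeta_3
-\frac{57}{8}L-\frac{49}{4}L^2\right]a'^2\bigg\}\,.
\label{eqC1t}
\end{align}
The first line agrees with~\cite{DG,Ste}, and the second is new.

Including Eq.~(\ref{eqdu}) and the light-quark terms, the effective coupling is
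\begin{align}
(1+\bar\delta_u)\,C_1=-\frac{a'}{12}\bigg\{&1+\frac{11}{4}a'
+\left(\frac{443}{72}+\frac{137}{48}L\right)a'^2
\nonumber\\
&+x_t\left[\frac12+\left(\frac{293}{24}-2\zeta_2+L\right)a'+w_t\,a'^2\right]
\nonumber\\
&+\sum_{V=W,Z}\lambda_V\left[1+\frac76a'+(w_V+\bar w_V)\,a'^2\right]\bigg\}\,,
\label{eqmain}
\end{align}
with the four-loop coefficients
\begin{align}
w_t&=\frac{41629}{432}-\frac{50903}{864}\zeta_2+\frac{54629}{2304}\zeta_3+K
+\left(\frac{16285}{288}-\frac{47}{6}\zeta_2\right)L+\frac{49}{24}L^2
\nonumber\\
&\approx62.931+43.660\,L+2.042\,L^2\,,
\label{eqwt}\\
w_V&=-\frac{7901}{864}+\frac{40}{3}\zeta_3-\frac{13}{72}\ell_V
+\frac5{72}(11-24\zeta_3)\,\eta_V
\nonumber\\
&\approx6.883-0.181\,\ell_V-1.240\,\eta_V\,,
\label{eqwV}\\
\bar w_V&=\frac{131}{216}-\frac{\zeta_3}{6}+\frac{19}{72}\ln\frac{m_t^2}{M_V^2}
\approx0.406+0.264\ln\frac{m_t^2}{M_V^2}\,.
\label{eqwbar}
\end{align}
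The coefficient $w_V$ follows from Eqs.~(\ref{eqdD}) and~(\ref{eqc2}) for $n=5$ and
belongs to the $HVV$ vertex. The coefficient $\bar w_V$ is that of
Eq.~(\ref{eqtV}) and belongs to the $Ht\bar t$ vertex. The first two terms in the
last line of Eq.~(\ref{eqmain}) reproduce~\cite{ABDV,ABP}. As a check on the
logarithms, the right-hand side of Eq.~(\ref{eqmain}) divided by $a'B^{(5)}(a')$
is independent of $\mu$ to the order considered.

The correlator of $[{\cal O}_1']$ is a pure QCD quantity. For five flavours and
$\mu=M_H$ its imaginary part is~\cite{CKShgg}
\begin{equation}
{\rm Im}\langle[{\cal O}_1'][{\cal O}_1']\rangle=\frac{2M_H^4}{\pi}
\left(1+\frac{149}{12}a'+68.6482\,a'^2\right).
\end{equation}
The rate follows on multiplication by
$\sqrt2G_F(1+\bar\delta_u)^2C_1^2/M_H$. With
$\Gamma^{\rm Born}=G_FM_H^3a'^2/(36\sqrt2\pi)$ and $L=\ln(M_H^2/m_t^2)$ we obtain
\begin{align}
\frac{\Gamma(H\to gg)}{\Gamma^{\rm Born}}
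&=1+17.917\,a'+(156.808+5.708\,L)\,a'^2+\Delta_t+\Delta_{lq}\,,
\label{eqrate}\\
\Delta_t&=x_t\left[1+(33.004+2L)\,a'
+\left(505.336+120.507\,L+4.083\,L^2\right)a'^2\right],
\label{eqDt}\\
\Delta_{lq}&=2\sum_V\lambda_V\left[1+16.333\,a'
+\left(126.641+2.854\,L+w_V+\bar w_V\right)a'^2\right].
\label{eqDlq}
\end{align}

The result can also be expressed through the pole mass $M_t$. Let $X_t$ and $l$ be
$x_t$ and $L$ with $m_t$ replaced by $M_t$. Equation~(6) of~\cite{CKShbb} implies
\begin{align}
x_t&=X_t\left[1-\left(\frac83+2l\right)a'
-\left(16.473+6.528\,l+\frac{l^2}{12}\right)a'^2\right],
\nonumber\\
L&=l+\left(\frac83+2l\right)a'-(8+3l)X_t\,.
\end{align}
The electroweak part of the mass relation enters for the first time at this
order, through the logarithm in Eq.~(\ref{eqrate}). If that logarithm is written
as $l$, then $\Delta_t$ is replaced by
\begin{equation}
\Delta_t^{\rm OS}=X_t\left[1+30.337\,a'+(360.520+29.514\,l)\,a'^2\right].
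\end{equation}

For the numerical discussion we take $M_H=125$~GeV,
$\alpha_s^{(5)}(M_H)=0.1126$, $M_W=80.37$~GeV, $M_Z=91.19$~GeV and
$M_t=172.5$~GeV. The QCD mass relation then gives $m_t(M_H)\approx167$~GeV. Order by
order we find
\begin{align}
\Delta_t&=(0.291+0.333+0.163)\,\%=0.787\,\%\,,
\nonumber\\
\Delta_t^{\rm OS}&=(0.311+0.338+0.136)\,\%=0.785\,\%\,.
\end{align}
The four-loop term is $40$ to $50\,\%$ of the three-loop one, so the terms of the
series have started to decrease. The relative difference between the two mass
schemes drops from $4\,\%$ to less than $1\,\%$. QCD enhances the lowest-order
$x_t$ term by a factor of $2.70$, compared with $1.84$ for the Born rate. The
top-induced and the QCD corrections therefore do not factorize.

For the light quarks we have $\lambda_W=0.00810$, $\lambda_Z=0.00443$ and
$\eta_Z=0.247$. In the notation of~\cite{ABP}, at $\mu=M_H$,
\begin{equation}
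C_{2w}=\frac{\sum_V\lambda_V(w_V+\bar w_V)}{\sum_V\lambda_V}=6.63+0.77=7.40\,.
\end{equation}
Exact factorization would require $C_{1w}=11/4$ and $C_{2w}=4.50$. The correction
to the rate is
\begin{equation}
\Delta_{lq}=2\lambda_{EW}\,(1+0.585+0.170)\,.
\end{equation}
The enhancement factor is $1.76$, about $5\,\%$ below that of the Born rate.

\section{Conclusions}
\label{seccon}

The top-induced and the light-quark contributions to the Higgs--gluon coupling
have been determined to four loops. They are given in
Eqs.~(\ref{eqmain})--(\ref{eqwbar}) and extend the results of~\cite{Ste}
and~\cite{ABP} by one order in $\alpha_s$. The top-induced correction to
$\Gamma(H\to gg)$ grows by a quarter and becomes almost independent of the mass
scheme. For the light-quark part, factorization of QCD and electroweak
corrections holds at NNLO to about $5\,\%$ of the electroweak effect. The same
coefficients apply to gluon fusion.

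The results are the leading terms of heavy-mass expansions. Corrections of order
$x_t^2$, photonic corrections and top quark diagrams without an $m_t^2$
enhancement are not included. For $M_H=125$~GeV the lowest-order term
$2\lambda_{EW}=2.5\,\%$ is only about half of the light-quark correction with full
mass dependence. Equation~(\ref{eqDlq}) should therefore be used, as
in~\cite{ABP}, for the relative size of the QCD corrections. The dependence of
the four-loop terms on $M_H/M_{W,Z}$ remains unknown.

\end{document}
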